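\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ex}{\mathrm{e}}

\title{A short proof of finite energy scattering\\ for the Lorentz-Maxwell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Germain showed that, for a particle of small charge, finite energy solutions of the Lorentz-Maxwell equation (Abraham model) scatter: the velocity has a limit, and the field splits in $L^2$ into a soliton and a free wave. We give a short proof, which uses one $L^1$ estimate on the self-force and the conservation of energy and momentum.

The smallness condition is explicit and does not involve the data. It is enough that the electrostatic energy of the particle be less than half its mass.
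\end{abstract}

\section{Introduction}

\subsection{Presentation of the equation}

\underline{The Abraham model}

\bigskip

A rigid particle of mass $m>0$, charge $e$ and position $q(t)$ is coupled to an electromagnetic field $(E,B)$ on $\R^3$ by
\begin{subequations}\label{AM}
\begin{align}
& m\dot p = e\left(E^\rho(q)+v\times B^\rho(q)\right), \label{lorentz}\\
& \partial_t E=\operatorname{curl}B-e\rho(x-q)\,v, \qquad \partial_t B=-\operatorname{curl}E, \label{maxwell}\\
& \operatorname{div}E=e\rho(x-q), \qquad \operatorname{div}B=0. \label{constraints}
\end{align}
\end{subequations}
Here $v=\dot q$, $\gamma=(1-|v|^2)^{-1/2}$, $p=\gamma v$, and $E^\rho=E*\rho$. The profile $\rho$ is smooth, radial, nonnegative, of integral one, and supported in $\{|x|\le R\}$.

By finite energy data we mean $(q_0,v_0,E_0,B_0)$ satisfying~(\ref{constraints}), with $|v_0|<1$ and $E_0,B_0\in L^2$. Such data give rise to a unique global solution with $q\in\mathcal C^2(\R)$ and $E,B\in\mathcal C(\R;L^2)$, see~\cite{KS00,IKM04,Spohn}.

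\bigskip

\underline{Conserved quantities}

\bigskip

Along this solution, the energy and the total momentum
$$
\mathcal E=m\gamma+\frac12\int_{\R^3}\left(|E|^2+|B|^2\right),\qquad
\Pi=mp+\int_{\R^3}E\times B
$$
are constant~\cite{IKM04,Spohn}. In particular $E$ and $B$ stay bounded in $L^2$, and
\begin{equation}\label{speed}
|v(t)|\le 1-\epsilon\quad\mbox{for all $t$,}
\end{equation}
where $\epsilon>0$ depends on the data. Global existence and these two conservation laws are the only results about~(\ref{AM}) that we take from the literature.

\bigskip

\underline{Solitons}

\bigskip

We write $\widehat f(k)=\int \ex^{-ik\cdot x}f(x)\,dx$ and $k=r\omega$, with $r>0$ and $\omega\in\Sp$. The function $\widehat\rho=\widehat\rho(r)$ is real. The soliton of velocity $v$, $|v|<1$, has position $vt$ and fields $e(E_v,B_v)(x-vt)$, where
\begin{equation}\label{soliton}
\widehat{E_v}=-i\,\frac{\widehat\rho(r)}{r}\;\frac{\omega-(v\cdot\omega)v}{1-(v\cdot\omega)^2},
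\qquad B_v=v\times E_v .
\end{equation}
One reads from this formula that $\operatorname{div}E_v=\rho$ and $\operatorname{div}B_v=0$, that both fields are odd in $x$, and that they depend continuously on $v$ in $L^2$.

\subsection{Large time behavior of solutions}

\underline{Small charge}

\bigskip

For weak coupling, Imaikin, Komech and Spohn~\cite{IKS02} (see also~\cite{Spohn}) proved that the solution approaches a soliton plus a free wave. They assume pointwise decay of the initial fields and of their gradients, and deduce from an integral inequality that the acceleration is integrable in time.

Germain~\cite{Germain} removed the decay assumption. His proof solves a linear equation for $\dot p$ twice, first in $L^2$ and then in $L^1+L^2\cap\partial L^2$, the second time by means of estimates on the derivatives of the kernel. This gives the limit of the velocity. The fields are treated last, through pointwise bounds on spherical means. It is this theorem that we prove again here.

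\bigskip

\underline{Wiener condition}

\bigskip

If $\widehat\rho$ has no zero, the charge need not be small. Komech, Spohn and Kunze~\cite{KSK97} showed, for a scalar field, that the acceleration then tends to zero because the radiated energy is finite. The Maxwell field is treated in~\cite{KS00,IKM04}, for decaying data and with convergence in local energy norms. For convergence in the global norm near a soliton, with a neutral profile, see~\cite{IKS11}. Our argument also covers the Wiener condition for all finite energy data (Remark~\ref{wiener}).

\section{Main result}

\subsection{Statement}

\begin{theo}\label{main}
Assume that
\begin{equation}\label{small}
c_\rho\,\frac{e^2}{m}<1,\qquad\mbox{where}\quad
c_\rho=\iint\frac{\rho(x)\rho(y)}{4\pi|x-y|}\,dx\,dy .
\end{equation}
Then, for all finite energy data, there are a velocity $v_\infty$, $|v_\infty|<1$, and a finite energy solution $(E_L,B_L)$ of the free Maxwell equation such that, as $t\to\infty$, one has $v(t)\to v_\infty$ and
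\begin{equation}\label{scattering}
\left\{
\begin{array}{l}
E(t)-eE_{v(t)}(\cdot-q(t))-E_L(t)\overset{L^2}{\longrightarrow}0,\\[2pt]
B(t)-eB_{v(t)}(\cdot-q(t))-B_L(t)\overset{L^2}{\longrightarrow}0.
\end{array}
\right.
\end{equation}
\end{theo}

This is Theorem~2.1 of~\cite{Germain}, with the factor $e$ in front of the soliton written out and with an explicit threshold. The operator bounds in~\cite{Germain} involve the constant $\epsilon$ of~(\ref{speed}), and therefore the energy. Condition~(\ref{small}) is the same for all data.

\subsection{Reduction of the problem}

Fix a finite energy solution. For $\omega\in\Sp$, let $X_\perp=X-(X\cdot\omega)\omega$, and set
$$
\tau(t,\omega)=t-\omega\cdot q(t),\qquad
\kappa(t,\omega)=\partial_t\tau=1-\omega\cdot v(t),\qquad
j(t,\omega)=\frac{v(t)_\perp}{\kappa(t,\omega)} .
$$
We often omit the variable $\omega$. Since $\kappa\ge\epsilon$, the function $\tau$ increases to $+\infty$, and
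\begin{equation}\label{memory}
\tau(t)-\tau(s)>2R\qquad\mbox{whenever}\quad t-s>T\overset{\mathrm{def}}{=}2R/\epsilon .
\end{equation}
We also need two functions of one variable,
$$
\sigma(u)=\int_{\R^2}\rho(u,y)\,dy,\qquad w=\sigma*\sigma .
$$
They are smooth, even, and supported in $[-R,R]$ and $[-2R,2R]$ respectively. The Fourier transform of $\sigma$ is $\widehat\rho(|r|)$, so that
\begin{equation}\label{w}
w(u)=\frac1\pi\int_0^\infty\widehat\rho(r)^2\cos(ru)\,dr .
\end{equation}

\bigskip

\underline{Plane waves}

\bigskip

Define the amplitude of a real field $(E,B)\in L^2$ by $\Psi=\widehat E_\perp-\omega\times\widehat B$. Divergence free fields correspond bijectively to complex amplitudes $\Psi\in L^2$ with $\omega\cdot\Psi=0$. For such fields,
\begin{equation}\label{inversion}
(E,B)(x)=\frac{1}{(2\pi)^3}\operatorname{Re}\int \ex^{ik\cdot x}\,(\Psi,\ \omega\times\Psi)\,dk,
\qquad \|\Psi\|_2^2=(2\pi)^3\|(E,B)\|_2^2 ,
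\end{equation}
because $\omega\times\widehat E$ and $\omega\times\widehat B$ are Fourier transforms of purely imaginary fields. The equations~(\ref{maxwell}) give
\begin{equation}\label{eqpsi}
\partial_t\Psi=-ir\Psi-e\,\widehat\rho\;\ex^{-ik\cdot q}\,v_\perp ,
\end{equation}
and the free solutions are the divergence free fields of amplitude $\ex^{-irt}\Psi(0)$.

Every finite energy free solution $(E_*,B_*)$ satisfies
\begin{equation}\label{weak}
(E_*,B_*)(t,\cdot+q(t))\rightharpoonup0\quad\mbox{weakly in $L^2$ as $t\to\infty$.}
\end{equation}
Indeed, the translated field has amplitude $\ex^{-ir\tau(t,\omega)}\Psi(0)$. For any $h\in L^1(\R^3)$, the integral $\int \ex^{-ir\tau(t,\omega)}h(k)\,dk$ tends to zero, by the Riemann-Lebesgue lemma in $r$ and dominated convergence in $\omega$.

\bigskip

\underline{The equation for the field}

\bigskip

As in~\cite{Spohn,Germain}, we subtract the soliton which has the current position and velocity of the particle:
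$$
(\bar E,\bar B)(t)=(E,B)(t)-e\,(E_{v(t)},B_{v(t)})(\cdot-q(t)) .
$$
This field is divergence free and bounded in $L^2$. Let $Z(t)$ be its amplitude. By~(\ref{soliton}), the amplitude of $(E_v,B_v)$ is $i\,r^{-1}\widehat\rho\;v_\perp/(1-\omega\cdot v)$, hence
$$
\ex^{irt}Z=\ex^{irt}\Psi-ie\,\frac{\widehat\rho}{r}\,\ex^{ir\tau}j .
$$
When we differentiate in $t$, the derivative of the phase $\ex^{ir\tau}$ cancels the source in~(\ref{eqpsi}), since $\kappa j=v_\perp$. Therefore
\begin{equation}\label{duhamel}
\ex^{irt}Z(t)=Z(0)-ie\,\frac{\widehat\rho(r)}{r}\int_0^t \ex^{ir\tau(s)}\,\partial_sj(s)\,ds .
\end{equation}

\bigskip

\underline{The equation for the particle}

\bigskip

As $E_v$ and $B_v$ are odd, $E_v^\rho(0)=B_v^\rho(0)=0$, and we may replace $(E,B)$ by $(\bar E,\bar B)$ in~(\ref{lorentz}). Let $M=M(t,\omega)$ be the real matrix defined by
$$
MX=X+v(t)\times(\omega\times X) .
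$$
By~(\ref{inversion}), $m\dot p=e(2\pi)^{-3}\operatorname{Re}\int\widehat\rho\;\ex^{ik\cdot q}MZ\,dk$. We insert~(\ref{duhamel}), write $dk=r^2dr\,d\omega$, and integrate first in $r$. Since~(\ref{w}) gives
$$
\operatorname{Re}\int_0^\infty(-i)\,r\,\widehat\rho(r)^2\,\ex^{-iru}\,dr=\pi w'(u),
$$
we obtain
\begin{equation}\label{force}
m\dot p(t)=f(t)+\frac{e^2}{8\pi^2}\int_{\Sp}M(t,\omega)\int_0^t w'\big(\tau(t)-\tau(s)\big)\,\partial_sj(s)\,ds\,d\omega .
\end{equation}
Here $f$ is the Lorentz force exerted by the free solution of amplitude $\ex^{-irt}Z(0)$. It is continuous, and $f(t)\to0$ by~(\ref{weak}).

\subsection{Outline of the proof}

We measure the force in a norm adapted to the velocity. For $|v|<1$, consider the scalar product on $\R^3$
$$
\langle X,Y\rangle_v=X\cdot Y-(v\cdot X)(v\cdot Y) .
$$
Its norm satisfies $|X|_v\le|X|$. We put
$$
a(t)=|\dot p(t)|_{v(t)},
$$
which is the Minkowski length of $(\dot\gamma,\dot p)$. Theorem~\ref{main} follows from three propositions, proved in Sections~\ref{secforce}--\ref{secvelocity}. Only the first one uses the smallness of the charge.

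\begin{prop}\label{propforce}
If~(\ref{small}) holds, then
\begin{equation}\label{relax}
\int_{t-T}^t a(s)\,ds\longrightarrow0\qquad\mbox{as $t\to\infty$.}
\end{equation}
\end{prop}

No rate is needed in~(\ref{relax}), because the bound on the energy already controls the radiation emitted before time $t-T$.

\begin{prop}\label{propfields}
If~(\ref{relax}) holds, then~(\ref{scattering}) holds for some finite energy free solution $(E_L,B_L)$.
\end{prop}

The velocity is then determined by the momentum which the radiation has not carried away.

\begin{prop}\label{propvelocity}
If~(\ref{scattering}) holds, then $v(t)$ has a limit, of norm less than $1$.
\end{prop}

We thus treat the fields before the velocity, in the order opposite to~\cite{Germain}, and never have to estimate the integral of $\dot p$ up to infinity. Several ingredients are borrowed. The variable $\tau$ and the use of the finite radiated energy come from~\cite{KSK97,KS00}. The function $H_t$ of Section~\ref{secfields} is the translation representation of Lax and Phillips~\cite{LP}. Solitons are labelled by their total momentum in the work on orbital stability~\cite{BG93,IKM04}.

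\section{Estimates on the force: proof of Proposition~\ref{propforce}}
\label{secforce}

\subsection{A kinematic lemma}

\begin{lem}\label{kin}
If $X\in\R^3$ is orthogonal to $\omega$, then $|MX|_v=\kappa|X|$. Moreover,
$$
\|\partial_tj(t)\|_{L^2(\Sp)}\le\sqrt{4\pi}\,a(t),\qquad
\|\partial_tj(t)\|_{L^1(\Sp)}\le4\pi\,a(t) .
$$
\end{lem}

\textsc{Proof:} For $X\perp\omega$ we have $MX=\kappa X+(v\cdot X)\omega$. Thus $|MX|^2=\kappa^2|X|^2+(v\cdot X)^2$ and $v\cdot MX=v\cdot X$, which proves the first assertion.

Next, $\kappa^2\partial_tj=\kappa\,\dot v_\perp+(\omega\cdot\dot v)\,v_\perp$ and $\gamma\dot v=\dot p-(v\cdot\dot p)v$. Hence, for $X\perp\omega$,
$$
\gamma\kappa^2\,X\cdot\partial_tj=\gamma\,\dot v\cdot MX=\langle\dot p,MX\rangle_v\le a\,\kappa|X| .
$$
The choice $X=\partial_tj$ gives $|\partial_tj|\le a/(\gamma\kappa)$. The $L^2$ bound now follows from
$$
\int_{\Sp}\frac{d\omega}{(\gamma\kappa)^2}=\frac{2\pi}{\gamma^2}\int_{-1}^1\frac{dc}{(1-|v|c)^2}=4\pi ,
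$$
and the $L^1$ bound from the Cauchy-Schwarz inequality. $\blacksquare$

\subsection{Proof of Proposition~\ref{propforce}}

Let us first identify the constant. The function $\sigma$ is nonincreasing in $|u|$, since $\rho$ is radial and nonnegative. So $w'(u)=\int_0^\infty\sigma'(y)\,[\sigma(u-y)-\sigma(u+y)]\,dy\le0$ for $u\ge0$, and by~(\ref{w})
$$
\int_0^\infty|w'|=w(0)=\frac1{4\pi^2}\int_{\R^3}\frac{\widehat\rho^{\,2}}{|k|^2}\,dk=2\pi c_\rho .
$$

Now take the norm $|\cdot|_{v(t)}$ in~(\ref{force}). As $\partial_sj\perp\omega$, Lemma~\ref{kin} yields
\begin{equation}\label{ineq}
m\,a(t)\le|f(t)|+\frac{e^2}{8\pi^2}\int_{\Sp}\int_0^t\kappa(t)\,\big|w'(\tau(t)-\tau(s))\big|\,|\partial_sj(s)|\,ds\,d\omega .
\end{equation}
The factor $\kappa(t)$ is exactly the Jacobian of $t\mapsto\tau(t)$. Whatever the trajectory, we therefore have, for all $s$ and $\omega$,
\begin{equation}\label{schur}
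\int_s^\infty\kappa(t)\,\big|w'(\tau(t)-\tau(s))\big|\,dt=\int_0^\infty|w'|=2\pi c_\rho .
\end{equation}

By~(\ref{small}), we can choose $\eta>0$ such that $c_\rho e^2\,\ex^{\eta T}<m$. Multiply~(\ref{ineq}) by $\ex^{\eta(t-L)}$ and integrate over $0\le t\le L$. By~(\ref{memory}), the integrand in~(\ref{ineq}) vanishes unless $t\le s+T$, and then $\ex^{\eta t}\le\ex^{\eta T}\ex^{\eta s}$. We integrate first in $t$, using~(\ref{schur}), and then in $\omega$, using Lemma~\ref{kin}. The result is
$$
\left(m-c_\rho e^2\,\ex^{\eta T}\right)\int_0^L\ex^{\eta(t-L)}a(t)\,dt\le\int_0^L\ex^{\eta(t-L)}|f(t)|\,dt .
$$
Since $f(t)\to0$, the right-hand side tends to zero as $L\to\infty$. The weight is at least $\ex^{-\eta T}$ on $[L-T,L]$, and~(\ref{relax}) follows. $\blacksquare$

\section{Scattering for the fields: proof of Proposition~\ref{propfields}}
\label{secfields}

For $0\le t\le\infty$ and $(u,\omega)\in\R\times\Sp$, let
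$$
H_t(u,\omega)=e\int_0^t\sigma\big(u-\tau(s,\omega)\big)\,\partial_sj(s,\omega)\,ds .
$$
This makes sense for $t=\infty$, since the integrand vanishes as soon as $\tau(s,\omega)>u+R$. For the same reason,
$$
H_t=H_\infty\quad\mbox{on}\quad D_t=\{(u,\omega):\ u\le\tau(t,\omega)-R\},
$$
and the sets $D_t$ increase to $\R\times\Sp$. For finite $t$, formula~(\ref{duhamel}) reads
\begin{equation}\label{translation}
\ex^{irt}Z(t)-Z(0)=-\frac ir\int_\R\ex^{iru}H_t(u,\omega)\,du .
\end{equation}
By Plancherel's theorem in $u$, the right-hand side defines a map from real functions in $L^2(\R\times\Sp)$ to $L^2(\R^3)$ which multiplies norms by $\sqrt\pi$. As $Z(t)$ is bounded in $L^2$, so is $H_t$. Fatou's lemma then gives
\begin{equation}\label{radiated}
H_\infty\in L^2(\R\times\Sp) .
\end{equation}

Outside $D_t$, only the times $s$ with $\tau(s)>\tau(t)-2R$ contribute to $H_t$. By~(\ref{memory}), they lie in $[t-T,t]$. For $t\ge T$, Minkowski's inequality and Lemma~\ref{kin} therefore give
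$$
\|H_t-H_\infty\|_{L^2(\R\times\Sp)}\le\|H_\infty\|_{L^2(D_t^c)}+\sqrt{4\pi}\,|e|\,\|\sigma\|_{L^2(\R)}\int_{t-T}^ta(s)\,ds .
$$
Both terms tend to zero, by~(\ref{radiated}) and~(\ref{relax}). By~(\ref{translation}), $\ex^{irt}Z(t)$ has a limit $Z_\infty$ in $L^2(\R^3)$, and $\omega\cdot Z_\infty=0$. Let $(E_L,B_L)$ be the free solution of amplitude $\ex^{-irt}Z_\infty$. Then~(\ref{inversion}) shows that $(\bar E,\bar B)-(E_L,B_L)\to0$ in $L^2$, which is~(\ref{scattering}). $\blacksquare$

\section{Convergence of the velocity: proof of Proposition~\ref{propvelocity}}
\label{secvelocity}

Insert~(\ref{scattering}) in the conserved momentum $\Pi$. By~(\ref{speed}), the fields $(E_{v(t)},B_{v(t)})$ stay in a compact subset of $L^2$. Hence, by~(\ref{weak}), the cross terms between the soliton and $(E_L,B_L)$ tend to zero. The momentum $\int E_L\times B_L$ of the free solution is constant. Consequently
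$$
P(v(t))\longrightarrow\Pi-\int E_L\times B_L,\qquad\mbox{where}\quad
P(v)=\frac{mv}{\sqrt{1-|v|^2}}+e^2\int E_v\times B_v .
$$

It remains to see that $P$ is injective. It commutes with rotations, so that $P(\lambda n)=h(\lambda)n$ for $0\le\lambda<1$ and $n\in\Sp$, with $h$ independent of $n$. Since $v\cdot(E_v\times B_v)=B_v\cdot(v\times E_v)=|B_v|^2$, formula~(\ref{soliton}) gives
$$
h(\lambda)=\frac{m\lambda}{\sqrt{1-\lambda^2}}
+\frac{e^2}{(2\pi)^3}\int_{\R^3}\frac{\widehat\rho(r)^2}{r^2}\,
\frac{\lambda\,|n\times\omega|^2}{\left(1-\lambda^2(n\cdot\omega)^2\right)^2}\,dk .
$$
This function vanishes at $0$ and is strictly increasing, so $P$ is injective. Being continuous, $P$ is a homeomorphism from the compact ball $\{|v|\le1-\epsilon\}$ onto its image. Hence $v(t)$ converges in this ball. This proves Proposition~\ref{propvelocity}, and with it Theorem~\ref{main}. $\blacksquare$

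\begin{rema}\label{wiener}\rm
If $\widehat\rho$ has no zero, the conclusion of Theorem~\ref{main} holds for every $e\ne0$ and $m>0$. By Propositions~\ref{propfields} and~\ref{propvelocity}, it suffices to check~(\ref{relax}). Following~\cite{KSK97,KS00}, we use Wiener's Tauberian theorem~\cite[Chapter~9]{Rudin}: if $g\in L^\infty(\R)$, if the Fourier transform of $\sigma\in L^1(\R)$ has no zero, and if $\sigma*g$ tends to zero at infinity, then so does $K*g$ for every $K\in L^1(\R)$.

Define $g_\omega(\tau(s,\omega))=\partial_sj(s,\omega)/\kappa(s,\omega)$ for $s\ge0$, and $g_\omega=0$ elsewhere. Since $\dot p$ is bounded by~(\ref{lorentz}), these functions are bounded uniformly in $\omega$. Thus $H_\infty(\cdot,\omega)=e\,\sigma*g_\omega$ is Lipschitz. It is square integrable for almost every $\omega$ by~(\ref{radiated}), whose proof used neither~(\ref{small}) nor~(\ref{relax}). For such $\omega$ it tends to zero at infinity. The inner integral in~(\ref{force}) equals $(K*g_\omega)(\tau(t,\omega))$ with $K=w'\mathbf 1_{(0,\infty)}$, so it is bounded and tends to zero for almost every $\omega$. By dominated convergence, $\dot p(t)\to0$.
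\end{rema}

\end{document}
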